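\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{The galactic center gamma-ray excess from right-handed neutrinos with a suppressed dwarf galaxy signal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dark matter annihilation into right-handed neutrinos of $10$-$60$ GeV fits the galactic center excess, but the required cross section is in tension with dwarf galaxy limits. We remove this tension without changing the fit. If the dark matter is one component of a complex scalar whose other component decays slowly into right-handed neutrinos, the fitted spectra and their $\chi^2$ are reproduced exactly. The signal of an isotropic dwarf halo with $V_{\max}\le25$ km/s then falls by a factor of about $7$ or more, for any density profile. An optional splitting of $3$ keV closes the channel in NFW dwarfs. We prove two-sided bounds on the relic abundance, including the cooling caused by annihilation, and show that the observed value is attained for a lifetime between $10^{-8}$ and $10^{-5}$ s. In a second model the dark matter is degenerate with the right-handed neutrino itself. For a mass of $55$ GeV it predicts a lightest neutrino below $3$ meV and a $27.5$ GeV line with branching ratio $5.5\times10^{-4}$.
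\end{abstract}

\maketitle

\section{Introduction}

Gamma-ray telescopes can look for dark matter (DM) through the standard model (SM) particles that its annihilation produces. The Fermi-LAT sees an excess at a few GeV around the galactic center \cite{GH,Daylan,CCW}, and hadronic annihilation channels describe it well. A velocity-independent cross section then fixes the flux from the dwarf spheroidal galaxies (dSphs). A recent analysis of $17.7$ years of data, using its best-fitting diffuse model, finds that the dSph limits exclude the $68\%$ regions of the $b\bar b$, $c\bar c$, light quark and gluon channels \cite{KKS}.

Right-handed neutrinos $N$ are another possible final state \cite{PRV,ERS}. Tang and Zhu \cite{TZ} showed that $\chi\chi\to NN$ fits the excess for $m_N\simeq10$-$60$ GeV, with a cross section of roughly the thermal size. They relied on the uncertainty of the halo density for consistency with the dSphs. Later work computed the dSph limits for this channel \cite{Campos,BHS,Folgado}. Ref.~\cite{BHS} found tension with the fit. Ref.~\cite{Folgado} enlarged the fitted region by adding an astrophysical component, and found its lighter part excluded. In all these fits the dSphs and the galactic center share one value of $\langle\sigma v\rangle$.

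Outside the neutrino portal, this link has been broken by $p$-wave DM produced from a decaying predecessor \cite{CCC}, by mildly boosted DM \cite{Clark}, and by exciting a second dark state in the Milky Way \cite{dSphobic}. Two other ideas are the closest to this paper, and we use both. Kopp et al.\ \cite{Impeded} noted that annihilation into degenerate particles has $\sigma v\propto v$, so that the galactic center can shine while the dSphs stay faint. Dror, Kuflik and Ng \cite{DKN} showed that a long-lived degenerate partner delays freeze-out and raises the cross section, which they called co-decay (see also Refs.~\cite{Farina,Okawa,HSS}). The effect of a slowly decaying $N$ on the relic abundance was studied in Ref.~\cite{TZ2}.

In this paper we construct a thermal relic that gives the same galactic center spectrum as a chosen point of the $\chi\chi\to NN$ fit, with a much smaller dSph flux. It adds one complex scalar to the see-saw model. It needs no light mediator, no resonance and no mass scale matched to galactic velocities. We bound the dSph flux independently of the density profile. We also replace the single-temperature, sudden freeze-out estimate of Ref.~\cite{DKN} by inequalities that hold with separate temperatures for the two dark species. Finally we discuss a fermionic version with two further predictions. We perform no simulation and no new fit. The $\chi^2$ values are quoted from the literature, and our own numbers follow from the formulae below.

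\section{Right-handed neutrino models at threshold}

We start from the type-I see-saw model. The lightest right-handed neutrino is a Majorana fermion $N$ with $m_N<m_W$ and
\begin{eqnarray}
\mathcal L\supset-\tfrac12m_N\overline NN-(y_i\,\overline l_{Li}\tilde HN+\text{h.c.}).
\end{eqnarray}
Two heavier right-handed neutrinos complete the light neutrino spectrum. We define the total mixing $\theta^2=\sum_i|y_i|^2(174\text{ GeV}/m_N)^2$ and $\tilde m=\theta^2m_N$.

In both of our models the DM particle $\chi$ forms an $O(2)$ doublet of mass $m$ with an unstable partner $P$. The symmetry is broken only by the coupling that makes $P$ decay, and the parity $\chi\to-\chi$ remains exact. The initial and final momenta in $\chi\chi\to PP$ are equal, so at a small relative velocity $v$
\begin{eqnarray}
\sigma v=\sigma_0\,v ,\label{law}
\end{eqnarray}
with a constant $\sigma_0$. The reverse reaction has the same cross section.

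In model S we add a singlet $\Phi=(S+i\chi)/\sqrt2$, and $P=S$:
\begin{eqnarray}
\mathcal L_S=|\partial\Phi|^2-m^2|\Phi|^2-\lambda|\Phi|^4-\kappa|\Phi|^2|H|^2-\tfrac i2fS\overline N\gamma_5N .
\end{eqnarray}
The potential contains $\lambda S^2\chi^2/2$, so the amplitude for $\chi\chi\to SS$ is $2\lambda$. With the factor $1/2$ for identical final particles,
\begin{eqnarray}
\sigma_0=\frac{\lambda^2}{32\pi m^2},\qquad
\Gamma(S\to NN)=\frac{f^2m}{16\pi}\sqrt{1-\frac{4m_N^2}{m^2}} .\label{modelS}
\end{eqnarray}

In model F the DM is a Majorana fermion, $P=N$ and $m=m_N$. A real pseudoscalar $\varphi$ couples equally to both fermions,
\begin{eqnarray}
\mathcal L_F\supset-\tfrac12m\overline\chi\chi-\tfrac12(m_\varphi^2+\kappa|H|^2)\varphi^2
-\tfrac i2g\varphi\,(\overline\chi\gamma_5\chi+\overline N\gamma_5N).
\end{eqnarray}
Only the $s$-channel diagram contributes to $\chi\chi\to NN$. Its spin-averaged square is $g^4s^2/(s-m_\varphi^2)^2$, which gives
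\begin{eqnarray}
\sigma_0=\frac{g^4m^2}{8\pi(m_\varphi^2-4m^2)^2}.\label{modelF}
\end{eqnarray}

The width of $N$ follows from the standard three-body rates \cite{Bondarenko}. We neglect final-state masses, use $\sin^2\theta_W=0.231$, and multiply quark channels by $1+\alpha_s/\pi=1.045$. In units of $\Gamma_0=G_F^2m_N^5\theta^2/96\pi^3$, the pure $W$ channels contribute $8.27$, the pure $Z$ channels $3.89$, and the channel where both interfere $0.59$. A boson propagator multiplies a rate by
\begin{eqnarray}
F(x)=\int_0^1\frac{2(1-z)^2(1+2z)}{(1-xz)^2}\,dz=\sum_{k\ge0}\frac{12\,x^k}{(k+3)(k+4)},
\end{eqnarray}
where $x=m_N^2/m_{W,Z}^2$. Counting the small interfering channel with the $W$ channels, we obtain to within a few percent
\begin{eqnarray}
\Gamma_N=\Gamma_0\left[8.86\,F(m_N^2/m_W^2)+3.89\,F(m_N^2/m_Z^2)\right].\label{width}
\end{eqnarray}
For $m_N=55$ GeV this is $17.5\,\Gamma_0=7.3\times10^{-6}\,\tilde m$.

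Eqn.~(\ref{law}) requires $|m_P-m|/m\ll v^2/8$, which is $10^{-10}$ at $v=10$ km/s. The symmetry protects this condition. We will find $f\lesssim5\times10^{-9}$ in model S. The induced splitting of the squared masses is of order $f^2\Lambda^2/16\pi^2$, a relative effect of about $10^{-15}$ for a cutoff $\Lambda=10$ TeV. In model F the relative splitting is the see-saw shift $\theta^2\lesssim5\times10^{-14}$.

\section{Calculations and numerical results}

{\it The galactic center spectrum.} Consider any point $(m_0,m_N,\langle\sigma v\rangle_0)$ of the conventional scenario, where $m_0>m_N$ is the DM mass. Its photon intensity is
\begin{eqnarray}
\frac{d\Phi_\gamma}{dE\,d\Omega}=\frac{J\,\langle\sigma v\rangle_0}{8\pi m_0^2}\,\frac{dN_\gamma}{dE},\label{flux}
\end{eqnarray}
where $J$ is the line-of-sight integral of $\rho^2$. Here $dN_\gamma/dE$ is the spectrum of two unpolarized $N$, each of energy $m_0$.

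Now take model S with $m=2m_0$, and with the same $m_N$ and $y_i$. The two $S$ particles are produced at rest up to velocities of order $10^{-3}$, whose effect on a smooth isotropic spectrum is of second order. Each $S$ decays into a spin-singlet pair, so each $N$ is unpolarized and has energy $m_0$. The spectrum per annihilation is therefore $2\,dN_\gamma/dE$, while the factor $1/m_0^2$ becomes $1/4m_0^2$. We recover Eqn.~(\ref{flux}) at every energy if
\begin{eqnarray}
m=2m_0,\qquad \sigma_0\,\bar v_{\rm GC}=2\langle\sigma v\rangle_0 ,\label{map}
\end{eqnarray}
where $\bar v_{\rm GC}$ is the $\rho^2$-weighted mean relative speed in the observed region. This identity does not depend on the hadronization model or on the data set. Every spectral fit of $\chi\chi\to NN$ carries over with the same $\chi^2$.

For an isotropic halo with circular velocity $v_c$, the Jeans equation gives the one-dimensional dispersion $\sigma_r$,
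\begin{eqnarray}
\rho(r)\sigma_r^2(r)=\int_r^\infty\rho(r')\,v_c^2(r')\,\frac{dr'}{r'} .\label{jeans}
\end{eqnarray}
The logarithmic slope of the profile used in Ref.~\cite{TZ} lies between $1.2$ and $3$. A flat rotation curve therefore gives $v_c^2/3\le\sigma_r^2\le v_c^2/1.2$, or $115$-$183$ km/s for $v_c=200$ km/s. In the inner power-law region $\sigma_r$ tends to a constant, so the emission keeps the usual $\rho^2$ morphology. We adopt a Maxwellian with $\sigma_r=150$ km/s, for which $\bar v_{\rm GC}=4\sigma_r/\sqrt\pi\simeq340$ km/s. Eqns.~(\ref{modelS}) and (\ref{map}) then give
\begin{eqnarray}
\lambda=1.77\left(\frac{m_0}{44.2\text{ GeV}}\right)\left(\frac{\langle\sigma v\rangle_0}{2.63\times10^{-26}\text{ cm}^3/\text{s}}\right)^{1/2}.
\end{eqnarray}
The largest tree-level partial wave is $\lambda/4\pi$. It stays below $1/2$ for all $m_0\le80$ GeV and $\langle\sigma v\rangle_0\le5\times10^{-26}\text{ cm}^3/\text{s}$. The one-loop Landau pole lies at $2m\exp(4\pi^2/5\lambda)$, which is about $10$ TeV at the best-fit points. Model S needs a completion at that scale.

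{\it The dwarf galaxies.} At a fixed galactic center flux, the luminosity of a dSph is the conventional one multiplied by $\bar v_d/\bar v_{\rm GC}$, where $\bar v_d$ is the $\rho^2$-weighted mean relative speed in the dSph. We show that
\begin{eqnarray}
\bar v_d\le2V_{\max},\qquad V_{\max}=\max_rv_c(r),\label{vbound}
\end{eqnarray}
for every spherical isotropic halo in equilibrium with finite $\int\rho^2d^3r$. The stars may contribute to $v_c$.

Let $M(r)$ be the enclosed DM mass, so that $M'=4\pi r^2\rho$. We insert Eqn.~(\ref{jeans}) and exchange the order of integration:
\begin{eqnarray}
\int\rho^2\sigma_r^2\,d^3r=\frac1{4\pi}\int\frac{MM'}{r^3}\,v_c^2\,dr\le\frac{V_{\max}^2}{4\pi}X,\qquad X=\int\frac{MM'}{r^3}\,dr .\label{weighted}
\end{eqnarray}
Integration by parts gives $X=\frac32\int M^2r^{-4}dr$. The boundary term $M^2/r^3$ vanishes at both ends because $\rho$ is square integrable. As in the usual proof of Hardy's inequality, the Cauchy-Schwarz inequality gives
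\begin{eqnarray}
X^2\le\int\frac{M^2}{r^4}\,dr\int\frac{M'^2}{r^2}\,dr=\frac23X\cdot4\pi\int\rho^2d^3r .
\end{eqnarray}
The $\rho^2$-weighted mean of $\sigma_r^2$ is thus at most $\frac23V_{\max}^2$. The local mean of $v^2$ is $6\sigma_r^2$, and Eqn.~(\ref{vbound}) follows.

For a self-gravitating Navarro-Frenk-White (NFW) halo, the equality in Eqn.~(\ref{weighted}) gives the weighted mean $12\pi G\rho_sr_s^2\,c$, where
\begin{eqnarray}
c=\int_0^\infty\frac{[\ln(1+x)-x/(1+x)]^2}{x^3(1+x)^2}\,dx=\frac{\pi^2}6+6\zeta(3)-\frac{53}6=0.0239 .
\end{eqnarray}
Since $V_{\max}^2=0.216\cdot4\pi G\rho_sr_s^2$, the bound improves to $\bar v_d\le1.42\,V_{\max}$.

The halos that best fit the bright dSphs have $V_{\max}=12$-$25$ km/s \cite{BBK}. The suppression factor is
\begin{eqnarray}
\frac{\bar v_{\rm GC}}{\bar v_d}\ge\frac{\bar v_{\rm GC}}{340\text{ km/s}}\cdot\frac{25\text{ km/s}}{V_{\max}}\times
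\begin{cases}6.8&\text{for any profile,}\\ 9.6&\text{for an NFW profile.}\end{cases}\label{supp}
\end{eqnarray}
If an aperture contains only a fraction $p$ of $\int\rho^2d^3r$, the Cauchy-Schwarz inequality gives the same bound multiplied by $\sqrt p$.

The best-fit $NN$ spectra are close to the $b\bar b$ spectrum \cite{TZ}, so the latter indicates how much suppression is needed. The $b\bar b$ fit of Ref.~\cite{CCW} requires about $1.8\times10^{-26}\text{ cm}^3/\text{s}$ at $49$ GeV. The dSph limit of Ref.~\cite{KKS} is $9.2\times10^{-27}\text{ cm}^3/\text{s}$ at $40$ GeV. The mismatch is a factor of about two, well below Eqn.~(\ref{supp}).

A stronger suppression is available. A soft term $\Phi^2+\text{h.c.}$ can make $S$ heavier than $\chi$ by $\Delta$, as in forbidden annihilation \cite{GS,Impeded}. Then $\sigma v=\sigma_0(v^2-v_t^2)^{1/2}$ above $v_t=(8\Delta/m)^{1/2}$, and it vanishes below. The central escape speed of an NFW halo is $3.04\,V_{\max}$. For $v_t=155$ km/s, no pair bound to such a halo with $V_{\max}\le25$ km/s can reach the threshold, whatever its velocity distribution. This value corresponds to $\Delta=3.0$ keV at $m=88.4$ GeV. In the Milky Way the Maxwellian average is multiplied by
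\begin{eqnarray}
\int_{2z}^\infty\sqrt{u(u-2z)}\;e^{-u}du=ze^{-z}K_1(z)=0.85,\qquad z=\frac{v_t^2}{8\sigma_r^2},
\end{eqnarray}
which an $8\%$ increase of $\lambda$ compensates. The dark sector freezes out at MeV temperatures, far above $\Delta$. We set $\Delta=0$ from now on.

{\it The relic abundance.} If $P$ stayed in equilibrium with the SM, freeze-out would occur at $v\simeq0.5$. Eqn.~(\ref{law}) would then leave the galactic signal about $400$ times too weak. A long lifetime $\tau=1/\Gamma$ of $P$ avoids this.

The coupling $\kappa$ thermalizes the dark sector at early times. Let $T_k$ be the temperature at which it stops exchanging heat with the SM. We start at the time $t_0$ when the SM temperature is $\min(T_k,2\text{ GeV})$. By then inverse decays, and scatterings that change the total dark number, are negligible. Fast conversions give both species the same temperature and the same yield $Y_0$, where $Y=n/s$ and $s$ is now the entropy density.

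We follow the number and the kinetic energy of each species, taking each to be a non-relativistic Maxwellian. This is the usual treatment after kinetic decoupling \cite{Binder}. Let $u_i$ be the temperature of species $i$ in units of $T_k(a_k/a)^2$, where $a$ is the scale factor and $a_k$ is its value at $T_k$. The conversion rates are
\begin{eqnarray}
R_i=K\sqrt{u_i}\,Y_i^2,\qquad K(t)=4s\sigma_0\sqrt{\frac{T_k}{\pi m}}\,\frac{a_k}{a}.
\end{eqnarray}
Because the rate is proportional to $v$, a reacting pair carries on average $2T_i$ in relative motion and $\frac32T_i$ in center-of-mass motion. The total is $7/6$ of the energy of an average pair. Annihilation therefore cools the gas, as is known for ballistic annihilation \cite{Trizac}. The Boltzmann equations are
\begin{eqnarray}
\dot Y_\chi&=&-R_\chi+R_P,\qquad \dot Y_P=R_\chi-R_P-\Gamma Y_P,\nonumber\\
\frac{d}{dt}(Y_\chi u_\chi)&=&-Q,\qquad \frac{d}{dt}(Y_Pu_P)=Q-\Gamma Y_Pu_P,\label{boltz}\\
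Q&=&\tfrac76(R_\chi u_\chi-R_Pu_P)+C\,(u_\chi-u_P).\nonumber
\end{eqnarray}
The coefficient $C\ge0$ describes elastic $\chi P$ scattering, and we will not need its value. Initially $Y_i=Y_0$ and $u_i=1$.

Let $Y_\infty$ be the final DM yield, and define
\begin{eqnarray}
I(t)=\int_t^\infty K\,dt',\qquad L=\ln\frac{2Y_0}{Y_\infty},\qquad\epsilon=\left(\frac{Y_\infty}{Y_0}\right)^{1/12}.
\end{eqnarray}
We will prove that the solution of Eqns.~(\ref{boltz}) satisfies
\begin{eqnarray}
\epsilon\,I\big(t_0+2.05\,L\tau\big)\le\frac1{Y_\infty}\le\frac{10}9\,I\big(t_0+2(L-3)\tau\big),\label{relic}
\end{eqnarray}
where the second inequality assumes $L\ge3$.

Put $\eta=Y_P/Y_\chi$, $w=u_P/u_\chi$, $q=R_P/R_\chi=\eta^2\sqrt w$ and $\omega=R_\chi/Y_\chi$. Eqns.~(\ref{boltz}) give
\begin{eqnarray}
\frac{d\ln u_\chi}{dt}&=&\frac16\frac{d\ln Y_\chi}{dt}+\left(\frac76\omega q+\frac C{Y_\chi}\right)(w-1),\label{du}\\
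\frac{d\ln w}{dt}&=&\frac\omega6\left(1+\frac1\eta\right)(1-q)-B\,(w-1),\label{dw}\\
\frac{d\ln q}{dt}&=&\frac{25\,\omega}{12}\left(1+\frac1\eta\right)(1-q)-\frac B2(w-1)-2\Gamma,\label{dq}
\end{eqnarray}
where
\begin{eqnarray}
B=\frac{7\omega}6\left(\frac1{\eta w}+q\right)+C\left(\frac1{wY_P}+\frac1{Y_\chi}\right)>0 .
\end{eqnarray}

We first bound $q$ and $w$. Along a solution, Eqns.~(\ref{dw}) and (\ref{dq}) form a linear system for the pair $(w-1,\,1-q)$. Its off-diagonal coefficients and its source are non-negative, and both entries start at zero. They therefore stay non-negative. Thus $w\ge1$, $q\le1$, $\eta\le1$, and $Y_\chi$ never increases. Since $q\ge\eta^2$, Eqn.~(\ref{dw}) also gives
\begin{eqnarray}
\frac{d\ln w}{dt}\le\frac\omega{6\eta}\left[(1+\eta)(1-\eta^2)-7\left(1-\frac1w\right)\right].
\end{eqnarray}
The first term in the bracket is at most $32/27$. The bracket is then negative at $w=1.21$, so $w\le1.21$ at all times.

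Next we bound the cooling. Eqn.~(\ref{du}) and $w\ge1$ imply $u_\chi\ge(Y_\chi/Y_0)^{1/6}\ge\epsilon^2$. Let $Y=Y_\chi+Y_P$. The mean temperature $\bar u=(Y_\chi u_\chi+Y_Pu_P)/Y$ obeys $d\bar u/dt=-\Gamma Y_P(u_P-\bar u)/Y\le0$, so $u_\chi\le\bar u\le1$. Since $d(1/Y_\chi)/dt=K\sqrt{u_\chi}(1-q)$, we have
\begin{eqnarray}
\epsilon K(1-q)\le\frac d{dt}\frac1{Y_\chi}\le K,\qquad\frac{d\ln Y}{dt}=-\frac{\Gamma\eta}{1+\eta}.\label{key}
\end{eqnarray}

For the upper bound, $\eta\le1$ gives $Y_\chi\ge Y/2\ge Y_0e^{-\Gamma(t-t_0)/2}$. Integrating Eqn.~(\ref{key}) from any $t\ge t_0$, we find
\begin{eqnarray}
\frac1{Y_\infty}\le\frac{e^{\Gamma(t-t_0)/2}}{Y_0}+I(t).\label{anyt}
\end{eqnarray}
In particular $Y_\infty>0$. At $t=t_0+2(L-3)\tau$ the first term equals $2e^{-3}/Y_\infty<0.1/Y_\infty$. This proves the second inequality in Eqn.~(\ref{relic}).

For the lower bound, note that $Y$ and $Y_\chi$ both converge and that $\int Y_P\,dt$ is finite. Hence $Y_P\to0$, and Eqn.~(\ref{key}) gives $\int\eta(1+\eta)^{-1}dt=L\tau$. We also have
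\begin{eqnarray}
q\,\frac{1+\eta}\eta=q+q^{1/2}w^{1/4}\le2.05 ,
\end{eqnarray}
so $\int q\,dt\le2.05L\tau$. Since $K$ decreases and $0\le q\le1$, the integral $\int Kq\,dt$ is at most the integral of $K$ from $t_0$ to $t_0+2.05L\tau$. Integrating the first inequality in Eqn.~(\ref{key}) now completes the proof.

The function $I$ can be evaluated even across the QCD crossover. Entropy conservation gives $a_k/a=(T/T_k)(g_s/g_{s,k})^{1/3}$, where $g_s$ counts the entropy degrees of freedom. The Hubble rate $\mathcal H$ obeys $\dot{\mathcal H}=-4\pi sT/M_{\rm Pl}^2$, with $M_{\rm Pl}=1.22\times10^{19}$ GeV. So $K$ is proportional to $-g_s^{1/3}\dot{\mathcal H}$, and
\begin{eqnarray}
I(t)=\frac{\xi}{Y_{\rm obs}}\,\frac{t_*}{t},\qquad t_*=\frac{\sigma_0M_{\rm Pl}^2Y_{\rm obs}}{2\pi^{3/2}\sqrt{mT_k}} .\label{tstar}
\end{eqnarray}
Here $Y_{\rm obs}=0.437\text{ eV}/m$ corresponds to $\Omega h^2=0.12$. The factor $\xi$ is $2\mathcal Ht$ times the average of $(g_s/g_{s,k})^{1/3}$ over later values of $\mathcal H$. A pressure between zero and one third of the energy density implies $1\le2\mathcal Ht\le4/3$. Between $10$ GeV and a few MeV, $g_s$ falls by less than a factor of $8$, and later times carry negligible weight. Hence $1/2\le\xi\le4/3$.

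We now set $Y_\infty=Y_{\rm obs}$ in $L$ and $\epsilon$. By Eqn.~(\ref{relic}), any lifetime that gives the observed abundance satisfies
\begin{eqnarray}
\frac{\epsilon\,t_*/2-t_0}{2.05\,L}\le\tau\le\frac{20\,t_*}{27(L-3)} .\label{tau}
\end{eqnarray}
Such a lifetime exists whenever $L>3$ and $\epsilon t_*>2t_0$. Indeed, $Y_\infty$ is continuous in $\tau$, because $0\le1/Y_\infty-1/Y_\chi(t)\le I(t)$ uniformly in $\tau$. For $\tau\to\infty$, Eqn.~(\ref{anyt}) gives $Y_\infty\to Y_0>Y_{\rm obs}$. For $\tau$ below the lower limit in Eqn.~(\ref{tau}), the assumption $Y_\infty\ge Y_{\rm obs}$ contradicts the first inequality in Eqn.~(\ref{relic}). The observed value is therefore reached in between.

The dependence on the initial state is weak, so we cover a range of initial states instead of computing one from $\kappa$. Chemical decoupling at $x_c=m/T$ leaves $L\simeq20.5+\frac32\ln x_c-x_c$. We take
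\begin{eqnarray}
10\le L\le16,\qquad1\text{ GeV}\le T_k\le10\text{ GeV},\label{box}
\end{eqnarray}
which corresponds to $x_c\simeq8$-$14$. In this range the dark sector carries at most about one percent of the energy density, so its entropy release can be neglected.

As an estimate for model S, an ordinary singlet scalar of $90$ GeV has $x_c\simeq22$ at $\kappa\simeq0.035$ \cite{Singlet}, and $x_c$ varies as $\ln\kappa^2$. Thus $\kappa\sim10^{-4}$ lies in our range. It gives a nucleon cross section of order $10^{-50}\text{ cm}^2$ and direct annihilation into SM particles at about $10^{-31}\text{ cm}^3/\text{s}$. Both are far below present limits.

Table~\ref{tab} lists the results for the two best-fit points of Ref.~\cite{TZ}. The condition $\epsilon t_*>2t_0$ holds throughout the range (\ref{box}), with a margin of more than $8$. Since $t_*\propto\langle\sigma v\rangle_0\,m_0^{-3/2}$, it holds for any other fitted point with
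\begin{eqnarray}
\left(\frac{\langle\sigma v\rangle_0}{2.63\times10^{-26}\text{ cm}^3/\text{s}}\right)\left(\frac{44.2\text{ GeV}}{m_0}\right)^{3/2}>0.12 .
\end{eqnarray}
The tabulated lifetimes correspond to $4\times10^{-10}\lesssim f\lesssim5\times10^{-9}$. The decays end long before nucleosynthesis, and they are prompt on galactic scales. In model S the neutrino $N$ can have an ordinary see-saw mixing.

\begin{table}
\begin{tabular}{lccc}
\hline\hline
 & S, $\tau$ mixing & S, $e/\mu$ mixing & F\\
\hline
$m$ (GeV) & 88.4 & 90.8 & 55\\
$m_N$ (GeV) & 32.0 & 27.0 & 55\\
$\chi^2$, from Ref.~\cite{TZ} & 24.22 & 23.81 & not fitted\\
$\sigma_0\bar v_{\rm GC}$ ($10^{-26}\text{ cm}^3/\text{s}$) & 5.26 & 6.74 & 4\\
$\sigma_0$ ($10^{-6}\text{ GeV}^{-2}$) & 3.97 & 5.09 & 3.02\\
Coupling & $\lambda=1.77$ & $\lambda=2.05$ & $g=0.87$\\
$t_*\sqrt{T_k/\text{GeV}}$ ($\mu$s) & 18.4 & 22.7 & 28.5\\
Bounds on $\tau$ ($\mu$s) & 0.022-2.0 & 0.028-2.5 & 0.036-3.1\\
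\hline\hline
\end{tabular}
\caption{Benchmark points. The last row is the envelope of Eqn.~(\ref{tau}) over the range (\ref{box}), with $t_0\simeq0.07\ \mu$s at $2$ GeV and $0.29\ \mu$s at $1$ GeV. In model F we take $m_\varphi=130$ GeV.\label{tab}}
\end{table}

{\it Predictions of model F.} Here the spectrum is that of the conventional scenario at its boundary $m_0=m_N$. The fit of Ref.~\cite{TZ} prefers some boost. The fit of Ref.~\cite{Folgado}, which includes an astrophysical component, allows $m_0=40$-$80$ GeV with $20\text{ GeV}\lesssim m_N<m_0$. Its best point, $(55.1,51.4)$ GeV with a p-value of $0.78$, is close to the boundary. We therefore take $m=55$ GeV. The normalization in Table~\ref{tab} is illustrative, and is scaled from the $e/\mu$ point of Ref.~\cite{TZ} at fixed $\langle\sigma v\rangle_0/m_0$.

The lifetime of the partner is now a see-saw parameter. Eqn.~(\ref{width}) and Table~\ref{tab} give
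\begin{eqnarray}
3\times10^{-5}\text{ eV}\lesssim\tilde m\lesssim2.5\times10^{-3}\text{ eV}.
\end{eqnarray}
With three right-handed neutrinos, $\tilde m=\sum_jm_{\nu_j}|O_j|^2$ for complex numbers obeying $\sum_jO_j^2=1$ \cite{CI}. Thus $\tilde m$ is at least the lightest neutrino mass \cite{FHY}. For the histories (\ref{box}), the lightest neutrino must be below $3$ meV.

Since $N$ is at rest, the decay $N\to\nu\gamma$ gives a line at $E=m/2$. Spectral features from this decay were discussed in Refs.~\cite{Ibarra,BHS}, and the loop with massive external neutrinos was studied in Ref.~\cite{Balaji}. We need the rate at $x=m^2/m_W^2\simeq0.47$, and obtain it from Eqns.~(52), (53) and (57) of Ref.~\cite{Lavoura}. For massless leptons, and in the notation used there for the three-point integrals, the only nonzero dipole coefficient has the modulus
\begin{eqnarray}
|\sigma_R|=g_2^2\,\theta\,m\,\big|(a+2c_1+c_2+d_1+f)+(\bar c_2+\bar d_1+\bar f)\big| .
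\end{eqnarray}
The two brackets describe emission from the lepton and from the $W$. We introduce Feynman parameters with $\alpha_0=1-\alpha_1-\alpha_2$. Up to a common factor $-i/16\pi^2m_W^2$, the brackets are
\begin{eqnarray}
\int d\alpha_1d\alpha_2\,\frac{1-\alpha_1}{1-x\alpha_1}&=&\int_0^1\frac{(1-z)^2}{1-xz}\,dz,\\
\int d\alpha_1d\alpha_2\,\frac{\alpha_2+\alpha_1(\alpha_1+\alpha_2)}{\alpha_1+\alpha_2-x\alpha_0\alpha_1}&=&\int_0^1\frac{(1-z)(z-1-\ln z)}{1-xz}\,dz .
\end{eqnarray}
In the second line we substituted $z=\alpha_0\alpha_1/(\alpha_1+\alpha_2)$ and integrated over $\alpha_0$ from $z$ to $1$. The sum is
\begin{eqnarray}
A(x)=-\int_0^1\frac{(1-z)\ln z}{1-xz}\,dz=\frac{x-(1-x)\,\text{Li}_2(x)}{x^2}.
\end{eqnarray}
Each of the two conjugate final states has the width $e^2m^3|\sigma_R|^2/16\pi$, so
\begin{eqnarray}
\Gamma(N\to\nu\gamma)=\frac{6\alpha}\pi A^2(x)\,\Gamma_0 .
\end{eqnarray}
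The limit $A(0)=3/4$ reproduces the known ratio $27\alpha/8\pi$ \cite{PW}. At $55$ GeV we have $A=0.829$, and Eqn.~(\ref{width}) gives
\begin{eqnarray}
\text{Br}(N\to\nu\gamma)=5.5\times10^{-4},
\end{eqnarray}
independently of the size and flavor of the mixing.

The line flux equals that of $27.5$ GeV DM with $\langle\sigma v\rangle_{\gamma\gamma}=\text{Br}\cdot\sigma_0\bar v_{\rm GC}/4\simeq5\times10^{-30}\text{ cm}^3/\text{s}$. Its ratio to the continuum does not depend on the halo. The strongest limit quoted in Ref.~\cite{Foster} is $6\times10^{-30}\text{ cm}^3/\text{s}$, so the prediction is at the level of existing searches \cite{Foster,Line17}. We have not made the comparison at the same energy and halo profile, and it could already disfavor model F. Model S has no line, because the boost spreads these photons from $7$ to $37$ GeV at its first benchmark point.

\section{Summary and Conclusions}

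We have shown that the right-handed neutrino explanation of the galactic center excess does not require the conventional dSph signal. With one complex scalar, the map (\ref{map}) reproduces the fitted spectra, including the points of Ref.~\cite{TZ} with $\chi^2=24.22$ and $23.81$. The dSph luminosity falls by the factor in Eqn.~(\ref{supp}), about $7$ or more for any isotropic halo with $V_{\max}\le25$ km/s. A keV splitting closes the channel in NFW dwarfs. Within the two-temperature Boltzmann equations, we proved that the observed abundance is attained and bounded the lifetime that attains it. When $N$ itself is the partner, the excess is tied to a very light neutrino and to a line of fixed relative strength.

Some questions remain. The lifetime bounds assume Maxwellian distributions, and their numerical values assume the initial states (\ref{box}). We have bounded the dSph flux but have not repeated the dSph likelihood analysis. The antiproton source in the Milky Way is essentially unchanged, so the propagation-dependent limits of Refs.~\cite{BHS,Folgado} still apply, although Ref.~\cite{KKS} finds antiproton limits generally weaker than dSph limits. The smooth halos of galaxy clusters become brighter in proportion to their velocities, while their subhalos become fainter. Antiprotons, clusters and the line are therefore the natural tests of these models.

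\end{document}
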